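# ABSOLUTELY CLOSED NIL-3 GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the absolutely closed groups in the variety $\mathcal N_3$ of nilpotent groups of class at most three, extending Magidin's theorem for class two. In particular, a group of squarefree exponent is absolutely closed in $\mathcal N_3$ if and only if $Z(G)=\gamma_3(G)$ and $Z_2(G)=G'$, and a divisible group if and only if $Z_2(G)=G'$. We also prove that for every $c\ge3$, no nontrivial abelian group is absolutely closed in $\mathcal N_c$.

*Mathematics Subject Classification:* 20E06, 20F18. *Keywords:* dominion, special amalgam, absolutely closed, nilpotent.

Our main result, Theorem 2.18, gives necessary and sufficient conditions for a group to be absolutely closed in $\mathcal N_3$. It places no restriction on torsion, on the primes involved, or on the number of generators.

Magidin solved this problem for $\mathcal N_2$ in [7], building on Saracino [12], and for the subvarieties of $\mathcal N_2$ in [9]. Shakhova [14] solved it for torsion-free groups of class two. In higher class, nontrivial dominions were found in [8], and Budkin [2] showed that in quasivarieties of torsion-free nil-3 groups, $\mathbb Q$ is closed in every overgroup generated by it and two further elements. Amalgams of torsion-free groups, and of groups of prime exponent greater than the class, were studied by Maier [10, 11] and by d'Elbée, Müller, Ramsey and Siniora [3]. We know of no earlier characterization for a full variety $\mathcal N_c$ with $c>2$. For $c\ge4$ we obtain only a necessary condition, which settles the abelian case.

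Section 1 collects definitions and tools. In Section 2 we recall the class two theorem, compute the dominions we need, and prove the main result. Section 3 applies it to particular classes of groups.

## Section 1. Preliminaries

Let $G\le K\in\mathcal N_c$. Following Isbell [5], the *dominion* of $G$ in $K$ is the set of $k\in K$ such that any two morphisms $K\to M\in\mathcal N_c$ which agree on $G$ agree at $k$. The group $G$ is *absolutely closed* in $\mathcal N_c$ if it equals its dominion in every such $K$; equivalently, if it is a special amalgamation base.

An element lies in the dominion exactly when its two copies coincide in $K\amalg_G^{\mathcal N_c}K$. Such an equality follows from finitely many relations, so it suffices to consider groups $K$ finitely generated over $G$.

We put $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. The lower and upper central series are $\gamma_i(G)$ and $Z_i(G)$, and $G'=\gamma_2(G)$. A *filtration of length $c$* is a chain $K=K_1\ge\dots\ge K_{c+1}=\{e\}$ with $[K_i,K_j]\le K_{i+j}$. The use of filtrations in amalgamation problems goes back to Higman and Maier; see [3], which also has an embedding result related to the next one.

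**Lemma 1.1.** *A group $K$ with a filtration of length $c$ embeds in some $\widehat K\in\mathcal N_c$ with $K_t\le\gamma_t(\widehat K)$ for all $t$.*

*Proof:* For each $t$ with $2\le t\le c$ and each $k\in K_t$, take new letters $v_1,\dots,v_{t-1}$, and put $v_t=k$. Let $P$ be the free product of $K$ with the free group on all these letters. Give weight $s$ to the letters $v_s$ and to the elements of $K_s$. Let $P_j$ be the normal closure of the weighted elements and their iterated commutators of total weight at least $j$. Killing the letters maps $P_j$ into $K_j$, so $K$ embeds in $P/P_{c+1}$.

Let $\alpha$ be the automorphism which fixes $K$ and sends each letter $v_s$ to $v_sv_{s+1}$. It preserves the $P_j$. It acts trivially on the Lie ring $\bigoplus P_j/P_{j+1}$, because it fixes the generators. Hence $\widehat K=(P/P_{c+1})\rtimes\langle\alpha\rangle$ lies in $\mathcal N_c$, and $k=[v_1,\alpha,\dots,\alpha]\in\gamma_t(\widehat K)$. ∎

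From now on filtrations have length three, and "absolutely closed" refers to $\mathcal N_3$, unless we say otherwise. For a subgroup $G$ of a filtered group $K$ we put
$$G_i=G\cap K_i,\qquad V_i=K_i/K_{i+1},\qquad W_i=G_i/G_{i+1}\le V_i .$$
We write these quotients, and often the abelian group $K_2$, additively. An element and its class are denoted by the same letter. The commutator $[x,y,z]$ is trilinear on $V_1$ and satisfies the Jacobi identity, and
$$[xy,z]=[x,z]+[y,z]+[x,z,y],\qquad [x^a,y]=a[x,y]+\tbinom a2[x,y,x].\tag{1.2}$$

Let $\Delta$ be the augmentation ideal of $\mathbb ZK$, and put $\bar k=k-1$. Let $\Pi=\Pi(K)$ be the quotient of $\Delta$ by the ideal spanned by $\Delta^3$, the $\bar k$ with $k\in K_3$, and the $\bar x\bar y$ with $x$ or $y$ in $K_2$. Let $\Pi_2$ be spanned by all products and all $\bar u$ with $u\in K_2$. Then $\Pi/\Pi_2=V_1$, and $\overline{x^a}=a\bar x+\binom a2\bar x^2$. We abbreviate $\bar x_i$ to $X_i$, and omit the bar on commutators.

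The next lemma is familiar from the theory of the third dimension subgroup; compare [1, 4].

**Lemma 1.3.**

(i) *$\Pi_2$ is the quotient of $V_2\oplus(V_1\otimes V_1)$ by the relations $a\otimes b-b\otimes a=[a,b]$. In particular $\Pi_2/V_2$ is the symmetric square $S^2V_1$.*

(ii) *If $u\in K_2$, $n>0$ and $\bar u\in n\Pi_2$, then $u\in K_2^nK_3$.*

*Proof:* (i) The quotient maps onto $\Pi_2$, so it suffices to show that its characters factor through $\Pi_2$. A character is a homomorphism $\lambda$ on $V_2$ together with a bilinear map $\mu$ on $V_1$, with values in $\mathbb T=\mathbb Q/\mathbb Z$, such that $\mu(a,b)-\mu(b,a)=\lambda[a,b]$.

Form the central extension of $K$ by $\mathbb T$ with cocycle $\mu$. Its subgroup $\{(\lambda u,u):u\in K_2\}$ contains all commutators and meets $\mathbb T$ trivially. Since $\mathbb T$ is divisible, some retraction $r$ onto $\mathbb T$ kills this subgroup. Then $\bar x\mapsto-r(0,x)$ defines a character of $\Pi$ which restricts to $(\lambda,\mu)$.

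(ii) The group $V_1/nV_1$ is a direct sum of cyclic groups. Order their generators $e_i$, and put $\mu(e_i,e_j)=[e_i,e_j]$ for $i<j$ and $0$ otherwise. By (i), $\mu$ extends the projection $V_2\to V_2/nV_2$ to $\Pi_2$. ∎

By (1.2), the rule $\beta(\bar x,\bar y)=[x,y]$ defines an alternating bilinear map $\beta:\Pi\times\Pi\to K_2$, with
$$\beta(\bar x\bar y,\bar z)=[x,z,y],\qquad \beta(\Pi_2,\Pi_2)=0.\tag{1.4}$$

We also need a class three form of MacHenry's description of coproducts [6]. Write $\Pi(H)\mathbin{\bar\otimes}\Pi(K)$ for the tensor product modulo the image of $\Pi_2(H)\otimes\Pi_2(K)$.

**Lemma 1.5.** *Filtered groups $H,K$ have a coproduct $L=H\circ K$ among filtered groups. Each element is uniquely a product $hk\theta$ with $\theta\in\Pi(H)\mathbin{\bar\otimes}\Pi(K)$. Here $[h,k]=\bar h\otimes\bar k$, the groups $H$ and $K$ act by right multiplication on their own tensor factors, and*
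$$L_2=H_2\oplus K_2\oplus\bigl(\Pi(H)\mathbin{\bar\otimes}\Pi(K)\bigr).$$

*Proof:* The kernel of $H*K\to H\times K$ is free on the $[h,k]$ with $h,k\ne e$ [13, I.1.3]. The identities
$$[h,k]^{h_1}=[hh_1,k][h_1,k]^{-1},\qquad [h,k]^{k_1}=[h,k_1]^{-1}[h,kk_1]$$
show that $[h,k]\mapsto\bar h\otimes\bar k$ is equivariant. Let $L$ be $H*K$ modulo the kernel of this map. It is filtered by the stated $L_2$ and by $L_3=H_3K_3(\Pi_2\otimes\Pi+\Pi\otimes\Pi_2)$. The universal property follows from the existence of $\beta$ on the target. ∎

## Section 2. Absolutely closed groups

We begin with the theorem to be extended.

**Theorem 2.6.** (Magidin [7]) *A group $G\in\mathcal N_2$ is absolutely closed in $\mathcal N_2$ if and only if $(G\cap K^nK')/G^nG'$ is cyclic for every overgroup $K\in\mathcal N_2$ and every prime power $n$.*

In [7] this is an alternative for each pair $x,y\in G$: either $n$-th roots of both cannot be adjoined, or certain congruences are solvable in $G$. For prime powers, those congruences say that $x$ and $y$ generate a cyclic group modulo $G^nG'$.

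In class three we must adjoin solutions of systems of congruences. The divisibility conditions below resemble those in Tahara's description of the fourth dimension subgroup [15].

**Definition 2.7.** A *type* consists of positive integers $n_1\mid n_2\mid\dots\mid n_m$ and an alternating integer matrix $A=(a_{ij})$ such that:

- $n_j\mid a_{ij}$ and $n_i\mid\binom{a_{ij}}2$ whenever $i<j$ (the same then holds for $a_{ji}$);
- the indices can be divided into *left* and *right* ones, with $a_{ij}=0$ when $i$ and $j$ are on the same side.

A *system* of this type, with constants $g_i,h_i\in K$ and unknowns $x_i\in K$, $y_i\in K_2$, is
$$x_i^{n_i}\equiv g_i\pmod{K_2},\qquad x_1^{a_{i1}}\cdots x_m^{a_{im}}\,y_i^{n_i}\equiv h_i\pmod{K_3}\qquad(1\le i\le m).\tag{2.8}$$
The *value* of a solution is $\omega=\sum_{i<j}[x_i,x_j^{a_{ij}}]+\sum_in_i[x_i,y_i]$. Equivalently,
$$\omega=\sum_{i<j}a_{ij}[x_i,x_j]+\sum_in_i\beta(X_i,Y_i),\qquad Y_i=\bar y_i+\sum_{j>i}\frac1{n_i}\binom{a_{ij}}2X_j^2.\tag{2.9}$$
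We also count as systems the *pairs* $x_1^n\equiv g_1$, $x_2^n\equiv g_2\pmod{K_2}$, with $n>0$ and value $\omega=n[x_1,x_2,x_2]$. A system or solution is *over $G$* if its constants lie in $G$, and *null* if they all equal $e$.

**Lemma 2.10.** *Two solutions of the same system in a filtered group have the same value.*

*Proof:* For pairs, change one entry of $n[x_1,x_2,x_2]$ at a time.

For (2.8), replace the $x_j$ with $j$ right, and the $y_i$ with $i$ left, by those of the second solution. The result is again a solution. By symmetry it suffices to show that this replacement preserves $\omega$.

Let $i$ be left, $j$ right, and $a=a_{ij}$. The corresponding term of $\omega$ is $[x_i,x_j^a]$ if $i<j$. If $j<i$, it is
$$[x_i,x_j^a]+\tbinom{-a}2[x_j,x_i,x_i]-\tbinom a2[x_i,x_j,x_j].$$
Here $n_j$ divides both binomial coefficients, so the last two summands do not change. Next,
$$\sum_j[x_i,x_j^{a_{ij}}]+n_i[x_i,y_i]=[x_i,h_i]-\sum_{j<l}[x_i,x_j^{a_{ij}},x_l^{a_{il}}]$$
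does not change. The remaining terms are the $n_j[x_j,y_j]=[g_j,y_j]$ with $j$ right, and these do not change either. ∎

Thus, if $K$ is filtered by its lower central series, the value of any solution over $G$ lies in the dominion of $G$.

**Definition 2.11.** We consider three conditions on a subgroup $G$ of a filtered group $K$.

**(I)** For every prime power $n$, the group $(W_1\cap nV_1)/nW_1$ is cyclic.

**(II)** For every prime power $n$, either $W_1\cap nV_1=nW_1$ or $W_2\cap nV_2=nW_2$.

**(III)** For every solution $(x,y)$ over $G$ of a system (2.8), there are an integer matrix $C=(c_{ik})$ with
$$n_k\mid n_ic_{ik},\qquad (AC+C^TA)_{ik}\equiv a_{ik}\pmod{n_in_k},$$
and a null solution $(r,y')$ of the same type, such that $r_i=\sum_kc_{ik}x_k$ in $V_1/W_1$.

In the next two statements we assume (I) and (II), and that $V_1/W_1$ is finitely generated. Choose a basis $x_1,\dots,x_m$ of $V_1/W_1$ with orders $n_1\mid\dots\mid n_m$, where $0$ stands for infinite order. Write $n_iX_i=\bar g_i+U_i$ with $g_i\in G$ and $U_i\in\Pi_2$, both trivial if $n_i=0$.

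Let $I$ be the image of $\Pi(G)$ in $\Pi$. Let $E$ be spanned by the elements $n\bar b^2$ with $b\in V_1$ and $nb\in W_1$. Then
$$I\cap\Pi_2=W_2+W_1W_1,\qquad E\subseteq I\Pi=W_1V_1,\qquad \beta(I,I)\subseteq G.$$

**Lemma 2.12.** *Let $n>0$.*

(i) *If $a,b,c\in V_1$ and $u\in V_2$ satisfy $na,nb,nc\in W_1$ and $nu\in W_2$, then $n[a,b]\in W_2$, and $n[a,u]$ and $n[a,b,c]$ lie in $G$.*

(ii) *If $\bar k\in I+I\Pi$, then $k\in GK_3$.*

(iii) *If $R\in\Pi_2$ and $nR\in V_2+I\Pi$, then $R\equiv\bar u+\sum\bar v_jX_j\pmod I$, with $u\in V_2$ and $nv_j\in W_1$.*

(iv) *If $q_j\in W_1$ and $\sum\bar q_jX_j\in I+E+V_2$, then $q_j\in n_jV_1$ for every $j$.*

(v) *If $n_i>0$, $R\in\Pi_2$ and $n_iR\in I+E$, then $n_i\beta(X_i,R)\in G$.*

*Proof:* (i) The third assertion follows from the first two. For those, bilinearity lets us assume that each entry has prime power order modulo $W_1$ or $W_2$. Coprime orders are immediate, so we may take $n$ to be a prime power.

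By (I), after possibly interchanging $a$ and $b$, we have $nb=\lambda na+nw$ with $w\in W_1$. Then $n[a,b]=[na,w]\in W_2$. By (II), either $na=nw$ with $w\in W_1$, or $nu=nh$ with $h\in W_2$. Accordingly $n[a,u]$ equals $[w,nu]$ or $[na,h]$.

(ii) Define a bilinear map $\mu:V_1\times V_1\to V_2/W_2$ as follows. For $w\in W_1$ put $\mu(w,\cdot)=0$ and $\mu(x_l,w)=[x_l,w]$. Put $\mu(x_l,x_j)=[x_l,x_j]$ if $l>j$, and $0$ otherwise. The relations $n_jx_j=g_j$ are respected, since (i) gives $n_l[x_j,x_l]\in W_2$ for $j\le l$.

By Lemma 1.3, the projection $V_2\to V_2/W_2$ therefore extends to a map on $\Pi_2$ which kills $I\Pi$. Now $k=gu$ with $g\in G$, $u\in K_2$ and $\bar u\in W_2+I\Pi$. Hence $u\in G_2K_3$.

(iii) The quotient $\Pi_2/(V_2+I\Pi)$ is $\bigoplus_{l\le j}(\mathbb Z/n_l)\,x_lx_j$. An element killed by $n$ is a sum of terms $\lambda x_lx_j$ with $n_l\mid n\lambda$.

(iv) Let $\varepsilon:V_1\to\mathbb Z/n_j$ be the $j$-th coordinate on $V_1/W_1$. The map $S^2V_1\to V_1/n_jV_1$ given by $ab\mapsto\varepsilon(a)b+\varepsilon(b)a$ kills $W_1W_1$ and $E$. It sends $\sum_l q_lx_l$ to $q_j$.

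(v) Write $R$ as in (iii), and put $q_j=n_iv_j$. By (ii), $n_iu\in W_2$, so $n_i[x_i,u]\in G$. By (iv), $q_j\in n_iV_1\cap n_jV_1$. Thus either $q_j=0$, or $q_j=nv$ for some $v\in V_1$ with $n=\max(n_i,n_j)$ a common multiple of $n_i$ and $n_j$. So $[x_i,q_j,x_j]\in G$ by (i). ∎

**Proposition 2.13.** *Suppose also that $K$ is filtered by its lower central series. Then each element of the dominion of $G$ is, up to a factor in $G$, the value of a solution over $G$ of a system (2.8). The $x$-entries of this solution are the basis elements of finite order, each listed twice.*

*Proof:* Let $d$ lie in the dominion.

*Step 1: a tensor relation.* Let $K^*$ be a copy of $K$, put $L=K\circ K^*$, and write $\delta(k)=k^{-1}k^*$. Let $D$ be the normal closure of $\delta(G)$. The two maps $K\to L/D$ agree on $G$, so $\delta(d)\in D$.

Since $\delta(kg)=\delta(k)^g\delta(g)$, the map $\delta$ induces a homomorphism of $G$ onto $D/[D,L]$. After multiplying $d$ by an element of $G$, we may therefore assume $\delta(d)\in[D,L]$.

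The group $[D,L]$ is spanned by the elements $[g^*,k]-[g,k]$ and $[g^*,k,l]-[g,k,l]$, with $g\in G$ and $k,l\in K\cup K^*$. By Lemma 1.5, those in which the free entries lie in $K$ have the form $\beta(s)-s$ with $s\in\Pi\otimes I$. Those in which they lie in $K^*$ have the form $\beta(s)^*-s$ with $s\in I\otimes\Pi$. The others are, up to sign,
$$\bar k\otimes\bar g\bar l+[g,k]\otimes\bar l\qquad\text{and}\qquad \bar g\bar l\otimes\bar k+\bar l\otimes[g,k]\qquad(k,l\in K).$$
Comparing components in $L_2$, we find $d=\beta(s)$, where $s\in\Pi\otimes I$ is congruent modulo $I\otimes\Pi$ to a sum of displayed tensors.

The displayed tensors are trilinear and are killed by $\beta$. If $k$ or $l$ lies in $G$, they belong to $I\otimes\Pi$ or to $\Pi\otimes I$, and can be discarded or absorbed into $s$. So for suitable $p_{ij},q_{ij}\in W_1$,
$$s\equiv\sum_iX_i\otimes S_i+\sum_jS_j'\otimes X_j\pmod{I\otimes\Pi},$$
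where
$$S_i=\sum_j\bigl(\bar q_{ij}X_j+[p_{ij},x_j]\bigr),\qquad S'_j=\sum_i\bigl(\bar p_{ij}X_i+[q_{ij},x_i]\bigr).$$

*Step 2: a matrix.* Modulo $I\otimes I$, write $s=\sum X_i\otimes\eta_i+s_2$ with $\eta_i\in I$ and $s_2\in\Pi_2\otimes W_1$. Put $Q=\Pi_2/(I\cap\Pi_2)$. The group $\Pi/I$ is obtained from $Q$ by adjoining the $X_i$ subject to $n_iX_i=U_i$. By right exactness of the tensor product, there are $v_i\in\Pi$ with
$$\eta_i-S_i=n_iv_i,\qquad s_2-\sum S'_j\otimes x_j=-\sum U_i\otimes v_i\ \text{ in }Q\otimes V_1 .$$
Write $v_i=\sum_jt_{ij}X_j+\iota_i+Y_i$ with $\iota_i\in I$ and $Y_i\in\Pi_2$, and put $b_{ij}=n_it_{ij}$. Then
$$\sum_jb_{ij}X_j+n_iY_i+S_i=\eta_i-n_i\iota_i\in I.\tag{2.14}$$
Reading this in $V_1/W_1$ shows that $n_j\mid b_{ij}$.

Similarly, $V_1$ is obtained from $W_1$ by adjoining the $x_j$ subject to $n_jx_j=g_j$. The equation in $Q\otimes V_1$ therefore provides $Y'_j\in\Pi_2$ with
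$$\sum_it_{ij}U_i-S'_j=n_jY'_j\ \text{ in }Q,\qquad s_2+\sum U_i\otimes\iota_i=-\sum Y'_j\otimes g_j\ \text{ in }Q\otimes W_1.$$
These give
$$-\sum_ib_{ij}X_i+n_jY'_j+S'_j\in I,\tag{2.15}$$
$$d\equiv\sum_{i,j} b_{ij}[x_i,x_j]+\sum_i\beta(X_i,n_iY_i+S_i)+\sum_jn_j\beta(X_j,Y'_j)\pmod{G_2}.\tag{2.16}$$
From now on we use only (2.16) and the memberships in $I$ stated in (2.14) and (2.15). When $n_i=0$ we may take $Y_i=Y_i'=0$.

*Step 3: normalization.* Since $\overline{x_j^{b_{ij}}}\in I+V_2$, (2.14) gives $n_iY_i=\sum_j\binom{b_{ij}}2x_j^2$ in $S^2(V_1/W_1)$. Hence $\gcd(n_i,n_j)$ divides $\binom{b_{ij}}2$. For $n_i>0$, Lemma 2.12(iii) now yields
$$Y_i\equiv\bar y_i+\sum_{j>i}\frac1{n_i}\binom{b_{ij}}2X_j^2+\sum_j\bar v_{ij}X_j\pmod I,$$
with $y_i\in K_2$ and $n_iv_{ij}\in W_1$.

The part of $Y_i$ lying in $I$ may be deleted. We may also delete $\bar v_{ij}X_j$ if we add $n_iv_{ij}$ to $q_{ij}$. This leaves $n_iY_i+S_i$ and (2.16) unchanged, and changes $S'_j$ by $n_i[v_{ij},x_i]\in W_2$.

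We treat $Y'_j$ in the same way, using $-b_{ij}$. Subtracting $\bar vX_i$ from $Y'_j$ and adding $n_jv$ to $p_{ij}$ changes (2.16) by $n_j\bigl([x_i,[v,x_j]]+[v,x_j,x_i]\bigr)=0$.

After these changes, (2.14) gives $\sum_j\bar q_{ij}X_j\in I+E+V_2$. By Lemma 2.12(iv), $q_{ij}=n_ju_{ij}$ for some $u_{ij}\in V_1$. Likewise $p_{ij}=n_iu'_{ij}$.

Add $\sum_j[u'_{ij},x_j]$ to $Y_i$ and $\sum_i[u_{ij},x_i]$ to $Y'_j$; this only alters $y_i$ and $y_j'$. Since $\beta(X_i,\bar q_{ij}X_j)=n_j[x_j,[u_{ij},x_i]]$, our three relations become
$$\sum_jb_{ij}X_j+n_iY_i\in I+I\Pi,\qquad -\sum_ib_{ij}X_i+n_jY'_j\in I+I\Pi,$$
$$d\equiv\sum b_{ij}[x_i,x_j]+\sum n_i\beta(X_i,Y_i)+\sum n_j\beta(X_j,Y'_j)\pmod{G_2}.$$

List the indices with $n_i>0$ twice, as $1,1',2,2',\dots$, and put $a_{ij'}=b_{ij}=-a_{j'i}$, with all other entries zero. This is a type. By Lemma 2.12(ii), the first two relations say that the pairs $(x_i,y_i)$ and $(x_j,y'_j)$ form a solution over $G$. By (2.9) and $\beta(X_i,X_i^2)=0$, the third says that its value is $d$ modulo $G_2$. ∎

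To obtain a criterion which does not mention overgroups, we adjoin a generic solution, as [7] and [12] do for roots. Fix a filtration on $G$ and a system over $G$. In case (2.8) we require $h_i\equiv\prod_jg_j^{a_{ij}/n_j}\pmod{G_2}$. This is automatic if there is a solution in an overgroup inducing the given filtration.

Let $\Phi$ be the free filtered group on the $x_i$, of weight one, and the $y_i$, of weight two. In $P=G\circ\Phi$ put
$$\sigma_i=g_i^{-1}x_i^{n_i},\qquad \tau_i=h_i^{-1}x_1^{a_{i1}}\cdots x_m^{a_{im}}y_i^{n_i}.$$
For a pair there are no $y_i$ or $\tau_i$. Let
$$S=\langle P_2,\sigma_i\rangle,\qquad T=\langle P_3,[S,P],\tau_i\rangle,\qquad N=[T,P][S,S].$$
Then $\tau_i\in S$, the subgroups $S/N$ and $T/N$ filter $P/N$, and $(x,y)$ is a solution there. By (1.2), $N$ consists of the sums
$$\sum_i[\tau_i,k_i]+\sum_{j<l}\lambda_{jl}[\sigma_j,\sigma_l]+\sum_j[\sigma_j,u_j]+\bigl(\text{terms }[\sigma_j,k,k']\bigr),\tag{2.17}$$
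with $k_i,k,k'\in P$, $u_j\in P_2$ and $\lambda_{jl}\in\mathbb Z$. Let $\omega\in\Phi$ be the word defining the value.

**Theorem 2.18.** *For $G\in\mathcal N_3$ the following are equivalent:*

(a) *$G$ is absolutely closed in $\mathcal N_3$.*

(b) *For every filtration on $G$ and every system over $G$ as above, either $G\cap N\ne\{e\}$ or $\omega\in GN$.*

(c) *Conditions (I), (II) and (III) hold in every filtered overgroup of $G$.*

**Remark 2.19.** The group $\Pi(\Phi)$ is free abelian on the $X_i$, $\bar y_i$ and $X_iX_j$. Hence $P_2$ is the direct sum of $G_2$, the free abelian group $\Phi_2$, a copy of $\Pi(G)$ for each $X_i$, and a copy of $G/G_2$ for each $\bar y_i$ and each $X_iX_j$. So (b) concerns linear relations in abelian groups built from $G$ alone. Its two alternatives correspond to the two in [7].

*Proof of Theorem 2.18:* **(a) implies (b).** If $G\cap N=\{e\}$, then $G$ embeds in $P/N$. By Lemmas 1.1 and 2.10, $\omega N$ lies in the dominion of $G$ in $\widehat{P/N}$, and hence in $G$.

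**(b) implies (c).** Let $K$ be a filtered overgroup, and give $G$ the induced filtration. A solution over $G$ in $K$ defines a morphism $P\to K$ which fixes $G$ and kills $N$. Thus $G\cap N=\{e\}$. By (b), there is $g_0\in G_2$ such that $\omega-g_0$ equals a sum (2.17). We compare components in this identity.

*Condition (I).* Let $n$ be a power of the prime $p$, let $g_1,g_2\in W_1\cap nV_1$, and use the corresponding pair. Projection to $\Phi/\Phi_3$ gives $\lambda_{12}=0$. By the Jacobi identity we may take $u_j\in G_2$.

Expand the triple commutators, and let $e_{jkl}$ be the coefficient of $[\sigma_j,x_k,x_l]$. The coefficient of $[x_1,x_2,x_2]$ in $\Phi$ gives $e_{122}-e_{212}=1$. The component at $X_kX_l$ gives
$$e_{1kl}g_1+e_{2kl}g_2\in nW_1 .$$
One of $e_{122},e_{212}$ is prime to $p$, so one of $g_1,g_2$ is a multiple of the other modulo $nW_1$. An abelian group of finite exponent in which this holds for all pairs is cyclic.

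*Condition (II).* With $n$ as before, let $g\in W_1\cap nV_1$ and $h\in W_2\cap nV_2$. Use (2.8) with $m=1$ and $A=0$, and drop the subscripts. After expansion the identity reads
$$n[x,y]-g_0=[\tau,ax+w]+[\sigma,by+h_0]+\lambda[\sigma,x,x]+[\sigma,x,v]+[\sigma,v',x]+\sum_t[\sigma,w_t,w'_t],$$
where $a,b,\lambda\in\mathbb Z$, $h_0\in W_2$, and $w,v,v',w_t,w_t'\in W_1$. The components in $\Phi$, at $\bar y$ and at $X^2$ give
$$b-a=1,\qquad bg+nw=0,\qquad \lambda g+nv'=0.$$
The component at $X$ gives
$$a\bar h+\bar g\bar v+[g,v']\in n\Pi_2(G).$$
Computing in $V_2$, where $g=nx$, we have $[g,v']=[x,nv']=-\lambda n[x,x]=0$.

Also $gv=0$ in $S^2(W_1/nW_1)$. We claim that $g\otimes v=0$ in the tensor square. Take coordinates in $W_1/nW_1=\bigoplus\mathbb Z/d_i$. Then $d_i\mid g_iv_i$ for all $i$. If $i\ne j$ and $d_i\mid d_j$, then $d_i$ divides the sum of $g_iv_j$ and $g_jv_i$, and $d_i^2$ divides their product. Since $d_i$ is a prime power, it divides both. This proves the claim.

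Consequently $\bar g\bar v\in n\Pi_2(G)$, and Lemma 1.3(ii) gives $ah\in nW_2$. We also have $bg\in nW_1$, and one of $a,b$ is prime to $p$. So $g\in nW_1$ or $h\in nW_2$, which proves (II).

*Condition (III).* Use the given system. Put $r_i=x_ik_i$, and define $C$ by $r_i\equiv\prod_kx_k^{c_{ik}}\pmod{GP_2}$. Project the identity to $\Phi/\gamma_3(\Phi)$. The coefficient of $[x_k,y_i]$ gives $n_k\mid n_ic_{ik}$. The coefficient of $[x_j,x_k]$ gives
$$a_{jk}\equiv-\bigl(A(C-1)+(C-1)^TA\bigr)_{jk}\pmod{n_jn_k},$$
which is the required congruence.

It remains to show that the images of the $r_i$ in $K$ extend to a null solution. We do this by a form of Fox differentiation. For $n>0$, consider the quotient $M(n)=\mathbb Z\oplus\Pi/n\Pi_2$ of the right module $\mathbb ZK$, and call its generator $t$. Put $M_2=n\mathbb Z+\Pi$ and $M_3=n\Pi+\Pi_2$. The subgroups $K_2M_2$ and $K_3M_3$ filter $K\ltimes M(n)$.

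First map $P$ to $K\ltimes M(1)$ by the given solution, except that $y_j\mapsto y_jt$ for one index $j$. Every $\sigma_l$ goes into the second term of the filtration, so only the first sum in (2.17) survives. The module component of the identity is $-n_jX_j=n_j\bar k_j$ in $V_1$. Thus $r_j^{n_j}\in K_2$.

Next fix $i$, and map $P$ to $K\ltimes M(n_i)$ by the solution, except that $x_i\mapsto x_it$. Again only the first sum survives. Put $\rho_j=a_{ji}+\binom{a_{ji}}2X_i\in M_2$. Modulo the third term of the filtration, $\tau_j$ maps to $\rho_j$. So (2.17) has module component $\sum_j\rho_j\bar k_j$.

Now consider $\omega$. The term $n_i[x_it,y_i]$ has module component $n_i\bar y_i=0$. For $j<i$, the term $[x_j,(x_it)^{a_{ji}}]$ has component $-\rho_jX_j$. For $j>i$, the term $[x_it,x_j^{a_{ij}}]$ has component $a_{ij}X_j=-\rho_jX_j$, because $n_i$ divides $a_{ij}$ and $\binom{\pm a_{ij}}2$. Since $M_2\Pi_2=0$, we obtain
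$$\sum_j\rho_j\bar r_j=\sum_j\rho_j(X_j+\bar k_j)=0 .$$
Each binomial coefficient here is divisible by $n_i$ or by $n_j$, and $n_jr_j=0$ in $V_1$. Hence $\sum_ja_{ij}\bar r_j\in n_i\Pi_2$. For the same reason, this sum is congruent to $\overline{\prod_jr_j^{a_{ij}}}$ modulo $n_i\Pi_2$. By Lemma 1.3(ii), $\prod_jr_j^{a_{ij}}\in K_2^{n_i}K_3$, as required.

**(c) implies (a).** Let $K\in\mathcal N_3$ be finitely generated over $G$, filtered by its lower central series. It suffices to show that $\omega\in G$ for each solution $(x,y)$ furnished by Proposition 2.13. We index by the doubled list and take $Y_i$ from (2.9). Then (2.8) gives
$$(AX)_i+n_iY_i\in I+E .$$

Take $C$ and $r$ from (III), and put $Z_i=\bar r_i$. Since $r$ belongs to a null solution, $n_iZ_i\in\Pi_2$, and $(AZ)_i+n_iT_i=0$ for some $T_i\in\Pi_2$. Therefore
$$0=\sum_i\beta\bigl(X_i,(AZ)_i+n_iT_i\bigr)+\sum_jn_j\beta(Z_j,Y_j).$$
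Substitute $Z=CX+\iota+\zeta$, with $\iota_j\in I$ and $\zeta_j\in\Pi_2$. The terms containing $\iota$ add up to $\sum_j\beta(\iota_j,(AX)_j+n_jY_j)$. This lies in $G$, since $\beta(I,E)\subseteq G$ by Lemma 2.12(i).

Write $(AC+C^TA)_{ik}=a_{ik}+n_in_kl_{ik}$, so that $(l_{ik})$ is alternating. Using $n_iX_i=\bar g_i+U_i$, we get
$$\sum_i\beta(X_i,(ACX)_i)\equiv\sum_{i<k}a_{ik}[x_i,x_k]+\sum_{i,k}n_il_{ik}\beta(X_i,U_k)\pmod{G_2}.$$
Subtracting the expanded identity from (2.9) gives $\omega\equiv\sum_i\beta(X_i,R_i)\pmod{G_2}$, where
$$R_i=n_iY_i-n_i\sum_kl_{ik}U_k-\bigl((A\zeta)_i+n_iT_i\bigr)-\sum_jc_{ji}n_jY_j .$$
Each $R_i$ lies in $n_i\Pi_2$, because $n_i$ divides $a_{ij}$ and $n_jc_{ji}$. Modulo $I+E$, its four terms are
$$-(AX)_i,\qquad -\sum_kn_in_kl_{ik}X_k,\qquad (ACX)_i,\qquad (C^TAX)_i,$$
and these add up to zero. By Lemma 2.12(v), $\omega\in G$. ∎

**Corollary 2.20.** *Suppose that in every filtered overgroup of $G$ we have $W_1\cap nV_1=nW_1$ for all $n>0$, and every solution of (2.8) over $G$ with all $g_i=e$ has $h_i\in G_2^{n_i}G_3$. Then $G$ is absolutely closed.*

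*Proof:* Only (III) needs proof. Given a solution over $G$, choose $w_i\in G$ so that $r_i=w_ix_i$ satisfies $r_i^{n_i}\in K_2$. Modulo $K_2^{n_i}K_3$, all $n_i$-th powers are central, and for $a=a_{ij}$ we have
$$r_j^a\equiv w_j^ax_j^a[x_j,w_j]^{\binom a2}.$$
The last factor is trivial if $j>i$, and lies in $GK_3$ if $j<i$. So the $r_i$ belong to a solution over $G$ with all $g_i=e$. By hypothesis they also belong to a null solution.

Now replace $r_j$ by $e$ for every right index $j$, and the $y$-entry by $e$ for every left index. This is again a null solution. Take $C$ diagonal, with $1$ at the left indices and $0$ at the right ones; then $AC+C^TA=A$. ∎

## Section 3. Consequences and applications

Cyclic groups and divisible groups are absolutely closed in $\mathcal N_2$ [7]. Neither statement survives in higher class. The systems we use to show this are built from the matrix
$$B=\begin{pmatrix}0&p&1&0\\-p&0&0&1\\-1&0&0&0\\0&-1&0&0\end{pmatrix},$$
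where $p$ is a prime and the two sides are $\{1,4\}$ and $\{2,3\}$. The first application works in every class.

**Theorem 3.21.** *If $c\ge3$ and $G$ is absolutely closed in $\mathcal N_c$, then $Z(G)\le G'$.*

*Proof:* Suppose $z\in Z(G)\setminus G'$. Choose a prime $p$ and a morphism $\chi:G\to\mathbb T$ with $\chi(z)=1/p$. Put
$$\ell=12p^7,\qquad q=12p^5\ell,\qquad (n_1,n_2,n_3,n_4)=(p^4\ell,\,p^3\ell,\,p\ell,\,\ell),$$
so that $\ell^2=p^2q$.

Let $F$ be free abelian on $x_1,\dots,x_4,y_1,\dots,y_4$. Define an alternating $\mathbb T$-valued form $\varphi$ on $G^{\rm ab}\oplus F$ by the following values, where $g\in G$ and all unlisted pairs of generators give zero:
$$\varphi(x_1,x_2)=\frac1{p^2q},\qquad \varphi(x_1,x_3)=\varphi(x_1,x_4)=\varphi(x_2,x_4)=-\frac1{pq},$$
$$\varphi(x_1,y_2)=\frac1{n_1},\quad\varphi(x_1,y_4)=\frac{p^2}{n_1},\quad\varphi(x_2,y_3)=-\frac1{n_2},\quad\varphi(x_3,y_4)=-\frac1{n_3},$$
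$$\varphi(x_3,g)=\varphi(x_4,g)=\chi(g),\qquad \varphi(y_i,g)=-\frac q{n_i}\chi(g)\quad(i=1,2).$$
Substitution shows that $\varphi$ vanishes on the subgroup generated by $z$, the $y_i$ and the $x_i^{n_i}$. It also shows that the radical of $\varphi$ contains
$$\tau_1=x_2^{pq}x_3^qy_1^{n_1},\quad \tau_2=x_1^{-pq}x_4^qy_2^{n_2},\quad \tau_3=x_1^{-q}y_3^{n_3}z,\quad \tau_4=x_2^{-q}y_4^{n_4}z .$$

Since $F$ is free, $\varphi(u,v)=\mu(u,v)-\mu(v,u)$ for a bilinear $\mu$ vanishing on $G\times G$. Let $K$ be the central extension of $G\times F$ by $\mathbb T$ with cocycle $\mu$. It contains $G$, and $[x_3,z]=1/p\notin G$.

Put $a=\lfloor(c-1)/2\rfloor$ and $b=c-a$. For $2\le t\le c$, let $K_t$ be generated by $\mathbb T$ and $\gamma_t(G)$, together with:

- $z$, the $x_i$ and the $y_i$, if $t\le a$;
- $z$, the $x_i^{n_i}$ and the $y_i$, if $a<t\le b$;
- the $\tau_i$, if $t>b$.

Then $[K_s,K_t]\le\mathbb T\gamma_{s+t}(G)$. If $s\le t$ and $s+t>c$, then $t>b$ or $s>a$, so $\varphi(K_s,K_t)=0$ and $[K_s,K_t]=\{e\}$. We thus have a filtration of length $c$. We show that $[x_3,z]$ lies in the dominion of $G$ in the group $\widehat K$ of Lemma 1.1.

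Let $f,f':\widehat K\to M\in\mathcal N_c$ agree on $G$. Let $H\le\gamma_a(M)$ be generated by the images of $z$, the $x_i$ and the $y_i$ under both maps. Since $5a>c$, the class of $H$ is at most four. Each generator $u$ satisfies $u^{n_1}\in H\cap\gamma_b(M)\le Z_2(H)$. Hence $\gamma_4(H)$ has exponent dividing $n_1$, and expanding $[u^{n_1},v,w]=e$ gives $[u,v,w]^{2n_1}=e$. As $12n_1\mid q$, generators $u,v$ satisfy
$$[u^q,v]=[u,v]^q[u,v,u]^{\binom q2}[u,v,u,u]^{\binom q3}=[u,v]^q.$$
By symmetry this also equals $[u,v^q]$. Denote this central element of $H$ by $\langle u,v\rangle$, written additively.

Let $\xi_1,\xi_4$ be the images of $x_1,x_4$ under $f$. Let $\xi_2,\xi_3$ be the images of $x_2,x_3$, both under $f$ or both under $f'$. The images of the $\tau_i$ are central in $H$. Since $2b>c$, the element $\xi_i$ commutes with both images of $y_i^{n_i}$. Taking the commutator of $\xi_i$ with the appropriate image of $\tau_i$ gives
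$$p\langle\xi_1,\xi_2\rangle+\langle\xi_1,\xi_3\rangle=0,\qquad p\langle\xi_1,\xi_2\rangle+\langle\xi_2,\xi_4\rangle=0,$$
$$[\xi_3,f(z)]=\langle\xi_3,\xi_1\rangle,\qquad[\xi_4,f(z)]=\langle\xi_4,\xi_2\rangle .$$
So $[\xi_3,f(z)]=[\xi_4,f(z)]$ for both choices of $\xi_3$. That is, $f$ and $f'$ agree at $[x_3,z]$. ∎

**Corollary 3.22.** *For $c\ge3$, the only abelian group which is absolutely closed in $\mathcal N_c$ is the trivial group.* ∎

A group of prime order satisfies (I) and (II) in every filtered overgroup. Hence (III) cannot be omitted from Theorem 2.18. We now return to class three and apply (III) to the matrix $B$.

**Lemma 3.23.** *Let $C$ be an integer matrix with $BC+C^TB\equiv B\pmod{p^2}$. Suppose that $p$ divides $c_{21}$ and $c_{43}$, and that $p^2$ divides $c_{32}$ and $c_{41}$. Then $c_{i1}+c_{i2}$ is prime to $p$ for $i=1$ or $i=2$.*

*Proof:* The $(1,2)$ entry reads $p(c_{11}+c_{22})+c_{32}-c_{41}\equiv p$, so $c_{11}+c_{22}\equiv1\pmod p$. The $(2,3)$ entry reads $c_{12}+c_{43}-pc_{13}\equiv0$, so $p\mid c_{12}$. The two sums therefore add up to $1$ modulo $p$. ∎

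**Lemma 3.24.** *Let $G$ be absolutely closed, let $\ell\ge p^7$ be a power of $p$, and put $q=p^5\ell$. Let $K$ be a filtered overgroup, and let $\xi\in K$ be central modulo $K_3$, with $z=\xi^q\in G$ and $K_2=G_2K_3\langle\xi^\ell\rangle$. Then there are $w\in G$ and an integer $\nu$ prime to $p$ such that*
$$w^{q/p}\in G_2,\qquad w^qz^\nu\in G_2^\ell G_3 .$$

*Proof:* Take $A=qB$ and $n=(p^4\ell,p^3\ell,p\ell,\ell)$. This is a type once the indices are listed in reverse order. The elements $x=(\xi,\xi,e,e)$ and $y_i=e$ form a solution over $G$.

The matrix $C$ given by (III) satisfies the hypotheses of Lemma 3.23, since $n_k\mid n_ic_{ik}$ and $p^2q\mid\ell^2$. So for some $i\in\{1,2\}$ we have $r_i\equiv w\xi^\nu\pmod{K_3}$, with $w\in G$ and $p\nmid\nu$. From $r_i^{n_i}\in K_2$ we get $w^{q/p}\in G_2$. Row $i+2$ of the null system gives
$$w^qz^\nu\in K_2^\ell K_3\le G_2^\ell K_3\langle z^p\rangle .$$
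Now change $\nu$ by a multiple of $p$. ∎

**Theorem 3.25.** *Let $G$ be finitely generated or of finite exponent. If $G$ is absolutely closed, then $Z(G)=\gamma_3(G)$ and $Z_2(G)=G'$.*

*Proof:* In each abelian section of $G$ the $p$-torsion is bounded, and no element of order $p$ is divisible by all powers of $p$. Below, $\ell$ is a sufficiently large power of $p$.

Suppose $z\in Z(G)\setminus\gamma_3(G)$. Choose $p$ with $z\notin G_3:=\gamma_3(G)\langle z^p\rangle$, and put $G_2=G'\langle z\rangle$. Adjoin a central element $\xi$ with $\xi^q=z$, where $q=p^5\ell$. Filter the resulting group by $K_2=G_2\langle\xi^\ell\rangle$ and $K_3=G_3$; this induces the chosen filtration on $G$.

Let $p^t$ kill the $p$-torsion of $W_1$. The element $w$ of Lemma 3.24 satisfies $w^{p^t}\in G_2$, so $z\in(\ell/p^t)W_2$. Since $z$ has order $p$ in $W_2$, this is impossible for large $\ell$. Thus $Z(G)=\gamma_3(G)$.

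Now suppose $z\in Z_2(G)\setminus G'$. Choose $p$ with $z\notin G_2:=G'\langle z^p\rangle$. Use the type
$$n=(\ell,\,p\ell,\,p^3\ell,\,p^4\ell),\qquad a_{ij}=n_in_jB_{ij}/p^2 .$$
Let $K=G\times\langle\xi\rangle$ with $\xi$ of order $pn_2$. Put $K_2=G_2\langle z^{-1}\xi^{n_2}\rangle$ and $K_3=Z(G)$. This is a filtration, because $Z_2(G)$ centralizes $G'$, and $K_2\cap G=G_2$.

The elements $x=(\xi^p,\xi,e,e)$ and $y_i=e$ form a solution over $G$, with $n_1x_1=n_2x_2=z$ in $V_1$. Take $C$ from (III), and put $c'_{ik}=n_ic_{ik}/n_k$. The matrix $(c'_{ik})$ satisfies the hypotheses of Lemma 3.23. On the other hand, $n_ir_i=0$ in $V_1$ gives $(c'_{i1}+c'_{i2})z\in n_iW_1$. Hence $z\in\ell W_1$, which is again impossible for large $\ell$. ∎

In class two, a group of squarefree exponent is absolutely closed exactly when $Z(G)/G'$ is cyclic [7]. In class three no such cyclic discrepancy is allowed.

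**Theorem 3.26.** *A group $G\in\mathcal N_3$ of squarefree exponent is absolutely closed if and only if $Z(G)=\gamma_3(G)$ and $Z_2(G)=G'$.*

*Proof:* Necessity is Theorem 3.25. Assume the two equalities. The $2$-part of $G$ is an abelian direct factor, hence trivial. Every filtration has $\gamma_i(G)\le G_i\le Z_{4-i}(G)$, so equality holds throughout. We check the hypotheses of Corollary 2.20.

Let $g\in G$ equal $nv$ in $V_1$. If $p\mid n$ and $k$ lies in the $p$-part of $G$, then $[g,k]=[v,nk]=0$ in $V_2$. So the $p$-component of $g$ lies in $Z_2(G)=G_2$. The other components are $n$-th powers, so $g\in nW_1$.

Next take a solution over $G$ with all $g_j=e$, so that $h_i\in G_2$. Let $p\mid n_i$ be odd, and let $k$ lie in the $p$-part. For $a=a_{ij}$,
$$[x_j^a,k]=[x_j,k^a]+\tbinom a2\bigl([x_j,k,x_j]-[x_j,k,k]\bigr)=0,$$
and also $n_i[y_i,k]=0$. Hence $[h_i,k]=0$, and the $p$-component of $h_i$ lies in $Z(G)=G_3$. The other components lie in $G_2^{n_i}$. ∎

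**Theorem 3.27.** *A divisible group $G\in\mathcal N_3$ is absolutely closed if and only if $Z_2(G)=G'$.*

*Proof:* The lower central factors of $G$ are divisible, so the abelian group $G'$ is divisible. If $Z_2(G)=G'$, then every filtration has $G_2=G'$, and Corollary 2.20 applies.

Conversely, let $G$ be absolutely closed, and suppose $z_0\in Z_2(G)\setminus G'$. By Theorem 3.21, $Z(G)\le G'$.

We claim that $z_0$ has infinite order modulo $G'$. Otherwise, since $G'$ is divisible and commutes with $z_0$, some $t\in z_0G'$ has finite order. The map $g\mapsto[t,g]$ is then a morphism from a divisible group to a group of finite exponent, hence trivial. So $t\in Z(G)\le G'$, a contradiction.

Take any prime $p$, and $\ell,q$ as in Lemma 3.24. Let $K=G\times\langle\eta\rangle$ with $\eta$ of order $q$. Put $\xi=z_0\eta$, $K_2=G'\langle\xi^\ell\rangle$ and $K_3=Z(G)$. This is a filtration with $G_2=G'\langle z\rangle$, where $z=\xi^q=z_0^q$. Lemma 3.24 gives $z^\nu\in G'\langle z^p\rangle$ with $p\nmid\nu$, contradicting the claim. ∎

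**Example 3.28.** The group $UT_4(\mathbb F_p)$ is absolutely closed for $p\ge5$, by Theorem 3.26, and so is $UT_4(\mathbb Q)$, by Theorem 3.27.

In contrast, no nontrivial finitely generated torsion-free group is absolutely closed. The abelian case is Corollary 3.22. Otherwise, let $K$ be the Mal'cev completion with its lower central series. Then $W_1$ is a lattice of rank at least two in the rational vector space $V_1$, so (I) fails. In particular, $UT_4(\mathbb Z)$ shows that the condition of Theorem 3.25 is not sufficient.
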